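\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\ac}{\mathfrak a_{closed}}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calO}{\mathcal O}
\newcommand{\cube}{[\omega]^\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\hook}{\upharpoonright}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}

\title{Closed Almost Disjoint Families and the Splitting Number}
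\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZFC$ that if there is a splitting family of size $\aleph_1$, then some maximal almost disjoint family is a union of $\aleph_1$ closed sets. That is, $\mfs=\aleph_1$ implies $\ac=\aleph_1$. This solves a problem of Brendle and Raghavan, who left it open even under the hypothesis $\mfs_\omega=\aleph_1$. The construction is effective: if the subsets of $\omega$ in $L[a]$ form a splitting family for some real $a$, then there is a co-analytic maximal almost disjoint family. The proof uses a notion resembling Fischer--Switzer tightness, for trees of height $\omega_1$. We also obtain a version for eventually different families, and show that $\ac=\aleph_1$ implies $\mathfrak h=\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

A family $\calA\subseteq\cube$ is \emph{almost disjoint} if distinct members of it have finite intersection. It is \emph{MAD} if, in addition, it is infinite and every infinite subset of $\omega$ has infinite intersection with one of its members. Mathias \cite{Ma} proved that no MAD family is analytic. Brendle and Khomskii \cite{BK} introduced a cardinal which measures how far this theorem extends. The \emph{closed almost disjointness number} $\ac$ is the least number of closed subsets of $\cube$ whose union is a MAD family. Thus $\aleph_1\leq\ac\leq\mathfrak a$.

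A set $S$ \emph{splits} $y\in\cube$ if $y\cap S$ and $y\setminus S$ are infinite. A family is \emph{splitting} if each infinite set is split by one of its members, and \emph{$\omega$-splitting} if any countably many infinite sets are split by a single member. The least sizes of such families are $\mfs$ and $\mfs_\omega$. They satisfy
\[
\mathfrak h\leq\mfs\leq\mfs_\omega\leq\min\{\mathfrak d,non(\mathcal M),non(\mathcal N)\}.
\]
See \cite{Bl} for these cardinals.

A closed set acquires new members in a forcing extension, so $\ac$ can stay small while $\mathfrak a$ grows. The equality $\ac=\aleph_1$ has been proved in the following situations.
\begin{enumerate}
\item It holds in the Hechler model, where $\mathfrak b=\mathfrak a=\aleph_2$ (Brendle and Khomskii \cite{BK}).
\item It follows from $\mathfrak d=\aleph_1$ (Raghavan and Shelah \cite{RS}). Pelayo G\'omez \cite{PG} has recently shown that this hypothesis even gives $\mathfrak a=\aleph_1$.
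\item It follows from the existence of splitting families of a stronger, ``club'' kind (Brendle and Raghavan \cite{BR}).
\end{enumerate}
In connection with (3), Brendle and Raghavan \cite[Section 1]{BR} left open whether $\mfs_\omega=\aleph_1$ implies $\ac=\aleph_1$. We show that it does, and that an ordinary splitting family is enough.

\begin{theorem}\label{main}
If $\mfs=\aleph_1$ then $\ac=\aleph_1$.
\end{theorem}

The conclusion cannot be improved to $\mathfrak a=\aleph_1$, since $\mfs=\aleph_1$ in the Hechler model. Nor can $\mfs$ be replaced by $\mathfrak b$, since $\aleph_1=\mathfrak b<\ac$ is consistent \cite{BR}.

The cardinal $\ac$ arose from the question of which models contain co-analytic MAD families. Such families exist in $L$ \cite{Mi}, in the Hechler model over $L$ \cite{BK}, and in the extension of $L$ by a Laver real \cite{ST2}. Our construction gives a criterion which does not refer to any forcing notion.

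\begin{theorem}\label{maindef}
Suppose $a$ is a real and $L[a]\cap\cube$ is a splitting family. Then there is a co-analytic MAD family. It can be taken to be $\Pi^1_1(a)$ if $L[a]\cap\cube$ is $\omega$-splitting, or if no model $L[a,y]$ with $y\subseteq\omega$ contains all the reals.
\end{theorem}

One step of our proof resembles, and takes its terminology from, the work of Fischer and Switzer \cite{FS} on tight eventually different families. They replace a name for a function by its outer hull, the tree of its possible initial segments. They then look for a single function which \emph{densely diagonalizes} countably many such trees. We consider the function on $\omega_1$ which records the members of a splitting family that belong to a generic ultrafilter. Its outer hull is a subtree of $2^{<\omega_1}$, of the kind used to build completely separable MAD families \cite{BDS,MRS}. For trees of this height the appropriate form of tightness is available in $\ZFC$, by Moore's oscillation theorem \cite{Mo}.

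Dense diagonalization lets us choose the elements of a set $B$ one at a time, so that each carries a message listing the earlier ones. The messages can be read from any infinite subset of $B$, and so distinct sets of this kind are almost disjoint. Self-coding members go back to Miller \cite{Mi} and to Horowitz and Shelah \cite{HS}, and closed families whose members are branches through a tree are used in \cite{BK,BR}. The new step is a way to write the messages inside an arbitrary infinite set, using only a splitting family.

Section 2 introduces tight sequences. Section 3 finds inside each infinite set a two-dimensional configuration, which is used for the coding in Section 4. Theorem \ref{main} is proved in Section 5, and a version for eventually different families in Section 6. Section 7 gives the partial converse $\mathfrak h\leq\ac$. Theorem \ref{maindef} is proved in Section 8. We end with some questions.

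\subsection{Preliminaries}
We identify an infinite subset of $\omega$ with its increasing enumeration. The closed subsets of $\cube$ are then the sets $[T]$ of infinite branches through trees $T$ of finite increasing sequences. For distinct $u,v\in2^\omega$ let $\Delta(u,v)$ be the least $n$ with $u(n)\neq v(n)$. The length of $\sigma\in2^{<\omega_1}$ is $|\sigma|$.

We use two published theorems. The first is the one-dimensional case of the oscillation theorem in \cite[Section 4]{Mo}. There a function $\osc:[\omega_1]^2\to\omega$ is defined explicitly from a $C$-sequence (a ladder system) on $\omega_1$.

\begin{fact}[Moore]\label{moore}
For all uncountable $X,Y\subseteq\omega_1$, the set
\[
\{\osc(\xi,\delta)\mid\xi\in X,\ \delta\in Y,\ \xi<\delta\}
\]
contains arbitrarily long intervals of integers.
\end{fact}

\begin{fact}[T\"ornquist \cite{To}]\label{tornquist}
If there is a $\Sigma^1_2(a)$ MAD family then there is a $\Pi^1_1(a)$ MAD family.
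\end{fact}

For the rest of the paper fix surjections $e_\gamma:\omega\to\gamma$ for $0<\gamma<\omega_1$, and let $e_0$ be constantly $0$. We write $e_\gamma[m]=\{e_\gamma(n)\mid n<m\}$. The next lemma is Ulam's argument, applied twice.

\begin{lemma}\label{ulam}
There are $n_0,n_1<\omega$ with the following property. For uncountably many $\alpha$ there are uncountably many $\beta$ such that
\[
E_{\alpha\beta}=\{\delta<\omega_1\mid e_\delta(n_0)=\alpha\text{ and }e_\delta(n_1)=\beta\}
\]
is stationary.
\end{lemma}

\begin{proof}
Let $E$ be stationary. For each $\alpha$, the sets $\{\delta\in E\mid e_\delta(n)=\alpha\}$, $n<\omega$, cover $E\setminus(\alpha+1)$, so one of them is stationary. Some single $n$ therefore works for uncountably many $\alpha$. Apply this to $E=\omega_1$ to get $n_0$. Then apply it to each of the uncountably many stationary sets $\{\delta\mid e_\delta(n_0)=\alpha\}$, and let $n_1$ be an integer which is obtained uncountably often.
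\end{proof}

We fix such $n_0$ and $n_1$.

\section{Tight Sequences and Outer Hulls}

Let $\Lambda=\omega^{<\omega}\times\omega$. We call the elements of this countable set \emph{messages}. A nonempty, downward closed $T\subseteq2^{<\omega_1}$ is \emph{positive} if for each $\sigma\in T$ the set
\[
\{|\tau|\mid\tau\supseteq\sigma\text{ and }\tau^\frown0,\tau^\frown1\in T\}
\]
is uncountable.

\begin{definition}
A function $f:\delta\to\Lambda$ \emph{densely diagonalizes} $T$ if there is a nonempty $T'\subseteq T\cap2^{<\delta}$ with the following property. For all $\sigma\in T'$, $\eta<\delta$ and $\lambda\in\Lambda$ there is $\tau\supseteq\sigma$ such that
\[
|\tau|>\eta,\qquad \tau^\frown0,\ \tau^\frown1\in T',\qquad f(|\tau|)=\lambda.
\]
A sequence of functions $c_\delta:\delta\to\Lambda$, $\delta<\omega_1$, is \emph{tight} if every positive tree is densely diagonalized by $c_\delta$ for all $\delta$ in a club.
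\end{definition}

In particular, as in \cite{FS}, one function of the sequence handles any countably many positive trees.

\begin{proposition}\label{tight}
There is a tight sequence.
\end{proposition}

\begin{proof}
Enumerate $\Lambda$ recursively as $\{\lambda_n\mid n<\omega\}$. Let $c_\delta(\xi)=\lambda_n$, where $2^n$ is the largest power of $2$ dividing $\osc(\xi,\delta)+1$. By Fact \ref{moore}, if $X\subseteq\omega_1$ is uncountable and $\lambda\in\Lambda$ then
\[
Y(X,\lambda)=\{\zeta<\omega_1\mid c_\zeta(\xi)\neq\lambda\text{ for all }\xi\in X\cap\zeta\}
\]
is countable.

Let $T$ be positive. Club many $\delta$ have the form $N\cap\omega_1$, where $N$ is a countable elementary submodel of a large $H_\theta$ containing $T$ and $\langle c_\zeta\mid\zeta<\omega_1\rangle$. For such $N$ put $T'=T\cap N$. Given $\sigma\in T'$, $\eta<\delta$ and $\lambda\in\Lambda$, let $X$ be the set of lengths greater than $\eta$ of nodes $\tau\supseteq\sigma$ with $\tau^\frown0,\tau^\frown1\in T$. Then $X$ is uncountable and belongs to $N$. So $Y(X,\lambda)$ is a countable element of $N$, hence a subset of $\delta$. It follows that $\delta\notin Y(X,\lambda)$, which gives $\xi\in X\cap\delta$ with $c_\delta(\xi)=\lambda$. Since $\xi\in N$, some $\tau\in N$ witnesses that $\xi\in X$.
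\end{proof}

From now on $\langle c_\delta\mid\delta<\omega_1\rangle$ is the sequence just defined. Until the end of Section 4, fix a sequence $\vec S=\langle S_\xi\mid\xi<\omega_1\rangle$ which enumerates a splitting family. For $i<\omega$ define $\chi_i\in2^{\omega_1}$ by letting $\chi_i(\xi)=1$ if and only if $i\in S_\xi$.

\begin{definition}
The \emph{outer hull} of $Z\in\cube$ is the tree $T(Z)$ of all $\sigma\in2^{<\omega_1}$ such that, for every finite $F\subseteq|\sigma|$, there are infinitely many $l\in Z$ with $\chi_l\hook F=\sigma\hook F$.
\end{definition}

\begin{lemma}\label{positive}
The tree $T(Z)$ is positive for every $Z\in\cube$.
\end{lemma}

\begin{proof}
Let $\sigma\in T(Z)$ and $|\sigma|\leq\gamma<\omega_1$. Since $\gamma$ is countable, diagonalization gives an infinite $Z'\subseteq Z$ along which $\chi_l\hook\gamma$ converges pointwise to an extension of $\sigma$. Let $\xi$ be least such that $S_\xi$ splits $Z'$. Then $\xi\geq\gamma$, and along $Z'$ the functions $\chi_l\hook\xi$ converge pointwise to some $\tau\supseteq\sigma$. The sets $Z'\setminus S_\xi$ and $Z'\cap S_\xi$ show that $\tau^\frown0$ and $\tau^\frown1$ belong to $T(Z)$.
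\end{proof}

\begin{remark}
We would like a number $l$ to carry the message $c_\delta(\xi)$, where $\xi$ is the first place at which $\chi_l$ leaves a given branch. However, we control only finitely many values of $\chi_l$. The reader of the message must therefore be told which values to trust. This requires a second number $m$, which can be chosen independently of $l$. The next section provides it.
\end{remark}

\section{Thick Splitting Sequences}

For $\gamma<\omega_1$ define $g_\gamma:\omega\to2^\omega$ by $g_\gamma(i)=\chi_i\circ e_\gamma$. For $y\in\cube$ let $K_\alpha(y)$ be the set of cluster points of the sequence $\langle g_\alpha(i)\mid i\in y\rangle$. Let $K_{\alpha\beta}(y)$ be the set of cluster points of $\langle(g_\alpha(i),g_\beta(i))\mid i\in y\rangle$, and put
\[
P_{\alpha\beta}(y)=\{u\in2^\omega\mid(u,v)\in K_{\alpha\beta}(y)\text{ for infinitely many }v\}.
\]

\begin{lemma}\label{cluster}
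Let $y\in\cube$.
\begin{enumerate}
\item The set $K_\alpha(y)$ has size $2^{\aleph_0}$ for all sufficiently large $\alpha$.
\item For each $\alpha$, the sets $P_{\alpha\beta}(y)$ increase with $\beta$, and their union is $K_\alpha(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Build infinite sets $y_s$, $s\in2^{<\omega}$, as follows. Let $y_\emptyset=y$, and let $y_{s^\frown0}$ and $y_{s^\frown1}$ be the two parts into which some $S_{\xi_s}$ splits $y_s$. Let $\alpha$ exceed every $\xi_s$. For $x\in2^\omega$ choose a cluster point of $g_\alpha$ along an infinite subset of $y$ which is almost contained in each $y_{x\hook n}$. Different $x$ give different points.

(2) If $\beta\leq\beta'$ then $g_\beta=\varphi\circ g_{\beta'}$ for a continuous $\varphi$. By compactness, $\varphi$ maps each vertical section of $K_{\alpha\beta'}(y)$ onto the corresponding section of $K_{\alpha\beta}(y)$. So the sets increase. If $u\in K_\alpha(y)$, take an infinite $y'\subseteq y$ along which $g_\alpha$ converges to $u$. Then $\{u\}\times K_\beta(y')\subseteq K_{\alpha\beta}(y)$, and so $u\in P_{\alpha\beta}(y)$ for large $\beta$ by (1).
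\end{proof}

\begin{definition}
The splitting sequence $\vec S$ is \emph{thick} if, whenever $K_\alpha(y)$ is uncountable, $P_{\alpha\beta}(y)$ is uncountable for all sufficiently large $\beta$.
\end{definition}

\begin{lemma}\label{thick}
If $2^{\aleph_0}>\aleph_1$, or if $\vec S$ is $\omega$-splitting, then $\vec S$ is thick. In particular, if $\mfs=\aleph_1$ then a thick splitting sequence exists.
\end{lemma}

\begin{proof}
An uncountable $K_\alpha(y)$ has size $2^{\aleph_0}$ because it is closed. So the first case follows from Lemma \ref{cluster}(2).

Suppose $\vec S$ is $\omega$-splitting. Recursively choose $\xi_j$ so that $S_{\xi_j}$ splits every infinite set of the form
\[
\{i\in y\mid s\subseteq g_\alpha(i)\}\cap\bigcap_{k<j}S_{\xi_k},\qquad s\in2^{<\omega}.
\]
Each $u\in K_\alpha(y)$ is then a cluster point of $g_\alpha$ along each of the sets $y\cap\bigcap_{k<j}S_{\xi_k}\setminus S_{\xi_j}$. If $\beta$ exceeds all $\xi_j$, the images of these sets under $g_\beta$ have pairwise disjoint closures. Hence $P_{\alpha\beta}(y)=K_\alpha(y)$.

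For the last statement, note that under $\mathsf{CH}$ an enumeration of $\cube$ is $\omega$-splitting.
\end{proof}

\begin{definition}
An \emph{$(\alpha,\beta)$-grid} in $y$ is a tuple $(u,v,Z,M)$, with $u,v\in2^\omega$ and $Z,M\in\cube$, which has the following property. For every $m\in M$ and all but finitely many $l\in Z$ there is $i\in y$ such that
\[
\Delta(g_\alpha(i),u)=l\quad\text{and}\quad\Delta(g_\beta(i),v)=m.
\]
\end{definition}

\begin{lemma}\label{grid}
If $P_{\alpha\beta}(y)$ is uncountable then there is an $(\alpha,\beta)$-grid in $y$.
\end{lemma}

\begin{proof}
For each $x\in P_{\alpha\beta}(y)$ choose distinct points $v_j(x)$, $j<\omega$, with $(x,v_j(x))\in K_{\alpha\beta}(y)$. The pairs $(x,\langle v_j(x)\mid j<\omega\rangle)$ form an uncountable subset of a separable metric space, and such a set has a non-isolated point. So there are $u$ and $u_n\neq u$ in $P_{\alpha\beta}(y)$ such that $u_n\to u$ and $v_j(u_n)\to v_j(u)$ for each $j$. Let $v$ be an accumulation point of $\{v_j(u)\mid j<\omega\}$. The sets
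\[
Z=\{\Delta(u_n,u)\mid n<\omega\},\qquad M=\{\Delta(v_j(u),v)\mid j<\omega,\ v_j(u)\neq v\}
\]
are infinite. Let $m=\Delta(v_j(u),v)\in M$. For all but finitely many $n$ we have $\Delta(v_j(u_n),v)=m$. For such $n$, choose $i\in y$ with $(g_\alpha(i),g_\beta(i))$ so close to the cluster point $(u_n,v_j(u_n))$ that $\Delta(g_\alpha(i),u)=\Delta(u_n,u)$ and $\Delta(g_\beta(i),v)=m$.
\end{proof}

\section{Closed Families of Self-Coding Sets}

\begin{definition}\label{code}
Let $\alpha,\beta<\omega_1$ and $0<\delta<\omega_1$. A set $B=\{i_0<i_1<\cdots\}$ belongs to $\calC(\alpha,\beta,\delta)$ if the following hold for every $k<\omega$.
\begin{enumerate}
\item[(C1)] The numbers
\[
l_k=\Delta(g_\alpha(i_k),g_\alpha(i_{k+1})),\qquad m_k=\Delta(g_\beta(i_k),g_\beta(i_{k+1}))
\]
are defined, and $l_k<l_{k+1}$ and $m_k<m_{k+1}$.
\item[(C2)] The functions $\chi_{l_{k+1}}$ and $\chi_{l_{k+2}}$ agree on $e_\delta[m_k]$.
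\item[(C3)] The functions $\chi_{l_k}$ and $\chi_{l_{k+1}}$ differ somewhere on $e_\delta[m_k]$. If $\xi_k$ is the least ordinal in $e_\delta[m_k]$ at which they differ, then
\[
c_\delta(\xi_k)=(\langle i_0,\dots,i_{k-1}\rangle,w_k)\quad\text{for some }w_k<\omega.
\]
\end{enumerate}
For such $B$ let $\pi(B)=\langle w_k\mid k<\omega\rangle$.
\end{definition}

The $k$th instance of each clause depends only on $i_0,\dots,i_{k+3}$. So $\calC(\alpha,\beta,\delta)$ is closed in $\cube$, and $\pi$ is a continuous map from it to $\omega^\omega$.

\begin{lemma}\label{ad}
The family $\calC(\alpha,\beta,\delta)$ is almost disjoint.
\end{lemma}

\begin{proof}
Let $B$ be a member. By (C1), the limits $u=\lim_kg_\alpha(i_k)$ and $v=\lim_kg_\beta(i_k)$ exist, and
\begin{equation}\label{read}
l_k=\Delta(g_\alpha(i_k),u),\qquad m_k=\Delta(g_\beta(i_k),v).
\end{equation}
The finite sets $e_\delta[m_k]$ increase to $\delta$. By (C2), the functions $\chi_{l_k}\hook\delta$ therefore converge pointwise to some $p\in2^\delta$, and $p$ agrees with $\chi_{l_{k+1}}$ on $e_\delta[m_k]$. Thus
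\begin{equation}\label{read2}
\xi_k=\min\{\xi\in e_\delta[m_k]\mid\chi_{l_k}(\xi)\neq p(\xi)\}.
\end{equation}

Suppose $B'$ is a member with $B\cap B'$ infinite, and use primes for the objects attached to it. Computing limits along $B\cap B'$ gives $u=u'$ and $v=v'$. By \eqref{read}, whenever $i_k=i'_{k'}$ we have $l_k=l'_{k'}$ and $m_k=m'_{k'}$. This happens for infinitely many $k$, so $p=p'$. Now \eqref{read2} shows that $\xi_k=\xi'_{k'}$ whenever $i_k=i'_{k'}$. By (C3), the sets $B$ and $B'$ agree below each of their common elements. Hence $B=B'$.
\end{proof}

Say that $\calC(\alpha,\beta,\delta)$ \emph{captures} $y$ if for every $w\in\omega^\omega$ it has a member $B\subseteq y$ with $\pi(B)=w$.

\begin{lemma}\label{capture}
Suppose $(u,v,Z,M)$ is an $(\alpha,\beta)$-grid in $y$ and $c_\delta$ densely diagonalizes $T(Z)$. Then $\calC(\alpha,\beta,\delta)$ captures $y$.
\end{lemma}

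\begin{proof}
Let $T'\subseteq T(Z)$ witness the dense diagonalization, and fix $w\in\omega^\omega$. We choose $\tau_k$, $m_k$, $l_k$ and $i_k$ by recursion on $k$, in that order. Requirements which mention $k-1$ are omitted when $k=0$.
\begin{enumerate}
\item Choose $\tau_k\supseteq\tau_{k-1}{}^\frown1$ with $\tau_k{}^\frown0,\tau_k{}^\frown1\in T'$, such that $\xi_k=|\tau_k|$ satisfies
\[
e_\delta[m_{k-1}]\subseteq\xi_k\quad\text{and}\quad c_\delta(\xi_k)=(\langle i_j\mid j<k\rangle,w(k)).
\]
\item Choose $m_k\in M$ with $m_k>m_{k-1}$ and $\xi_k\in e_\delta[m_k]$.
\item Since $\tau_k{}^\frown0\in T(Z)$, there are infinitely many $l\in Z$ such that $\chi_l$ agrees with $\tau_k{}^\frown0$ on the finite set $e_\delta[m_k]\cap(\xi_k+1)$. For all but finitely many of them, the grid supplies $i\in y$ with $\Delta(g_\alpha(i),u)=l$ and $\Delta(g_\beta(i),v)=m_k$. Different $l$ give different $i$. Choose such a pair $l_k,i_k$ with $l_k>l_{k-1}$ and $i_k>i_{k-1}$.
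\end{enumerate}
Let $B=\{i_k\mid k<\omega\}\subseteq y$. Since $l_k<l_{k+1}$ we have $\Delta(g_\alpha(i_k),g_\alpha(i_{k+1}))=l_k$, and likewise for $m_k$. So (C1) holds, with the numbers we have chosen.

Let $j>k$. Then $e_\delta[m_k]\subseteq e_\delta[m_j]\cap\xi_{k+1}$ and $\tau_{k+1}\subseteq\tau_j$. So $\chi_{l_j}$ agrees with $\tau_{k+1}$ on $e_\delta[m_k]$, which gives (C2). On $e_\delta[m_k]\cap(\xi_k+1)$, the function $\chi_{l_k}$ agrees with $\tau_k{}^\frown0$ while $\chi_{l_{k+1}}$ agrees with $\tau_k{}^\frown1$. So the least ordinal in $e_\delta[m_k]$ at which they differ is $\xi_k$. This gives (C3) and $\pi(B)=w$.
\end{proof}

For $\delta>0$ put $\calC_\delta=\calC(e_\delta(n_0),e_\delta(n_1),\delta)$, and let $\calC_0=\emptyset$.

\begin{proposition}\label{stationary}
If $\vec S$ is thick, then every $y\in\cube$ is captured by $\calC_\delta$ for stationarily many $\delta$.
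\end{proposition}

\begin{proof}
By Lemmas \ref{ulam} and \ref{cluster}(1), there is $\alpha$ such that $K_\alpha(y)$ is uncountable and $E_{\alpha\beta}$ is stationary for uncountably many $\beta$. By thickness, $P_{\alpha\beta}(y)$ is uncountable for one of these $\beta$. Lemma \ref{grid} gives an $(\alpha,\beta)$-grid $(u,v,Z,M)$ in $y$. By Lemma \ref{positive} and tightness, $c_\delta$ densely diagonalizes $T(Z)$ for all $\delta$ in some club $D$. Lemma \ref{capture} now applies to every $\delta\in D\cap E_{\alpha\beta}$.
\end{proof}

\section{$\mfs=\aleph_1$ Implies $\ac=\aleph_1$}

Members of different families $\calC_\delta$ need not be almost disjoint. We correct this by keeping only those $B$ for which $\pi(B)$ certifies that $B$ is almost disjoint from everything kept earlier. Almost disjointness from a closed family is a co-analytic condition, but the correctness of a certificate is a closed one.

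\begin{theorem}\label{construction}
If there is a thick splitting sequence, then there is a MAD family which is a union of $\aleph_1$ closed subsets of $\cube$.
\end{theorem}

\begin{proof}
For $0<\delta<\omega_1$ fix a bijection $b_\delta:\delta\times\omega^{<\omega}\to\omega$. Each $w\in\omega^\omega$ codes the function
\[
h^\delta_w=e_\delta\circ w\circ b_\delta:\delta\times\omega^{<\omega}\to\delta,
\]
and every function from $\delta\times\omega^{<\omega}$ to $\delta$ is coded in this way.

We define closed families $\calA_\delta=[T_\delta]$ by recursion on $\delta<\omega_1$. Let $\calA_0$ be a recursive partition of $\omega$ into infinitely many infinite sets, and let $T_0$ be the tree of initial segments of its members.

Suppose $\delta>0$ and $T_\gamma$ is defined for all $\gamma<\delta$. For $y\subseteq\omega$ let $R_\gamma(y)$ be the set of nonempty $s\in T_\gamma$ whose last entry belongs to $y$. A \emph{$\delta$-certificate} for $y$ is a function $h:\delta\times\omega^{<\omega}\to\delta$ such that
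\begin{equation}\label{cert}
h(\gamma,s)>h(\gamma,s')\quad\text{whenever }\gamma<\delta,\ s,s'\in R_\gamma(y)\text{ and }s\subsetneq s'.
\end{equation}
A $\delta$-certificate for $y$ is also one for every subset of $y$. Put
\[
\calA_\delta=\{B\in\calC_\delta\mid h^\delta_{\pi(B)}\text{ is a $\delta$-certificate for }B\}.
\]
Each instance of \eqref{cert}, for $y=B$ and $h=h^\delta_{\pi(B)}$, is decided by a finite initial segment of $B$. Let $T_\delta$ consist of the finite increasing sequences which violate none of the instances of (C1)--(C3) and \eqref{cert} that they are long enough to evaluate. Then $\calA_\delta=[T_\delta]$.

Let $\calA=\bigcup_{\delta<\omega_1}\calA_\delta$. This family is infinite because it contains $\calA_0$.

\smallskip
\noindent\emph{$\calA$ is almost disjoint.} Each $\calA_\delta$ is almost disjoint, by Lemma \ref{ad} when $\delta>0$. Let $\gamma<\delta$, $B'\in\calA_\gamma$ and $B\in\calA_\delta$. The initial segments of $B'$ which end in an element of $B$ form a chain in $R_\gamma(B)$. By \eqref{cert} this chain is finite, so $B\cap B'$ is finite.

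\smallskip
\noindent\emph{$\calA$ is maximal.} Suppose $y\in\cube$ has finite intersection with every member of $\calA$. No $R_\gamma(y)$ contains an infinite chain, since the union of such a chain would be a member of $\calA_\gamma$ with infinitely many elements in $y$. So there are rank functions $\rho_\gamma:R_\gamma(y)\to\omega_1$ which decrease strictly along proper extensions. Each has countable range. Hence the set $D$ of those $\delta>0$ such that $\rho_\gamma$ takes its values below $\delta$ for all $\gamma<\delta$ is a club.

By Proposition \ref{stationary}, some $\calC_\delta$ with $\delta\in D$ captures $y$. Let $h(\gamma,s)=\rho_\gamma(s)$ for $\gamma<\delta$ and $s\in R_\gamma(y)$, and let $h$ be $0$ elsewhere. Then $h$ is a $\delta$-certificate for $y$. Choose $w$ with $h^\delta_w=h$, and choose $B\in\calC_\delta$ with $B\subseteq y$ and $\pi(B)=w$. Since $h$ is also a $\delta$-certificate for $B$, we have $B\in\calA_\delta$. This contradicts the choice of $y$.
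\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{thick} and Theorem \ref{construction} give $\ac\leq\aleph_1$. The reverse inequality follows from Mathias' theorem.
\end{proof}

\begin{corollary}
If any one of $\mfs_\omega$, $non(\mathcal M)$ and $non(\mathcal N)$ equals $\aleph_1$, then $\ac=\aleph_1$.
\end{corollary}

\section{Eventually Different Families}

A family $\calE\subseteq\omega^\omega$ is \emph{Van Douwen} if its members are pairwise eventually different and every infinite partial function from $\omega$ to $\omega$ agrees infinitely often with one of them. Under $\mathfrak d=\aleph_1$, Raghavan and Shelah \cite{RS} built such a family as a union of $\aleph_1$ compact sets. If Borel pieces are allowed, a splitting family suffices.

\begin{theorem}
If $\mfs=\aleph_1$ then some Van Douwen family is a union of $\aleph_1$ Borel sets.
\end{theorem}

\begin{proof}
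Fix a thick splitting sequence. Identify $\omega\times\omega$ with $\omega$, and functions with their graphs. For $x\in2^\omega$ let $j_x(n)$ be an integer code for $x\hook n$. Then $\calJ=\{j_x\mid x\in2^\omega\}$ is a compact eventually different family. Partition $2^\omega$ into uncountable Borel sets $W_\delta$, $\delta<\omega_1$, and fix Borel injections $\psi_\delta:\cube\to W_\delta$.

If $\calF$ is an analytic family, the collection $\calF^\perp$ of sets almost disjoint from all its members is co-analytic. Write it as an increasing union of Borel sets $\calF^\perp_\rho$, $\rho<\omega_1$.

We define analytic families $\calE_\delta$ by recursion. Let $\calO_\delta$ be the analytic set of infinite partial functions $y$ such that
\begin{enumerate}
\item $y\in(\calE_\gamma)^\perp_\delta$ for all $\gamma<\delta$, and
\item either $y\in\calJ^\perp_\delta$, or $y\subseteq j_x$ for some $x\in\bigcup_{\gamma<\delta}W_\gamma$.
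\end{enumerate}
Let $\calE_\delta$ consist of the total functions
\[
B\cup\bigl(j_{\psi_\delta(B)}\hook(\omega\setminus\dom B)\bigr),
\]
where $B\in\calC_\delta$ is contained in a member of $\calO_\delta$.

Consider the functions arising from distinct pairs $(\gamma,B')$ and $(\delta,B)$, where $\gamma\leq\delta$. The function $j_{\psi_\delta(B)}$ is almost disjoint from $j_{\psi_\gamma(B')}$, and by (2) from $B'$. If $\gamma<\delta$, then $B$ is almost disjoint from the first function by (1). If $\gamma=\delta$, then $B$ is almost disjoint from $B'$ by Lemma \ref{ad}, and from $j_{\psi_\delta(B')}$ by (2). So $\calE=\bigcup_\delta\calE_\delta$ is eventually different.

Suppose an infinite partial function $y$ is almost disjoint from every member of $\calE$. After shrinking $y$ we may assume that $y\in\calJ^\perp$ or that $y$ is contained in some $j_x$. Then $y\in\calO_\delta$ for club many $\delta$. By Proposition \ref{stationary}, for one of these $\delta$ there is $B\in\calC_\delta$ with $B\subseteq y$. Some member of $\calE_\delta$ contains $B$, which is a contradiction. Finally, each analytic set $\calE_\delta$ is a union of $\aleph_1$ Borel sets.
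\end{proof}

\section{The Distributivity Number}

The converse of Theorem \ref{main} fails, because $\aleph_1=\mathfrak a<\mfs$ is consistent \cite{Sh}. It becomes true when $\mfs$ is lowered to $\mathfrak h$, the least number of dense open subsets of $(\cube,\subseteq^*)$ with empty intersection. The proof is a short adaptation of known arguments. It combines the coding by pairs of Schrittesser and T\"ornquist \cite{ST} with T\"ornquist's tree argument \cite{To2}.

\begin{proposition}\label{lower}
No MAD family is a union of fewer than $\mathfrak h$ analytic sets. In particular $\mathfrak h\leq\ac$.
\end{proposition}

\begin{proof}
Let $\calA$ be an infinite almost disjoint family, and choose distinct $A_n\in\calA$ for $n<\omega$. Let $a(n,m)$ be the $m$th element of $A_n\setminus\bigcup_{k<n}A_k$. For $H\in\cube$ put
\[
\widehat H=\{a(n,m)\mid n,m\in H,\ n<m\}.
\]
If $H'\subseteq^*H$, then $\widehat{H'}\setminus\widehat H$ is covered by finitely many $A_n$. Hence for each analytic $\calF\subseteq\calA\setminus\{A_n\mid n<\omega\}$ the set $D_\calF=\{H\mid\widehat H\in\calF^\perp\}$ is open.

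We claim that $D_\calF$ is dense. We may assume that $\calF$ is the range of a continuous $f:\omega^\omega\to\cube$. Let $T^H$ be the tree of initial segments of those $x\in\omega^\omega$ for which $f(x)\cap\widehat H$ is infinite. If $H'\subseteq^*H$ then $T^{H'}\subseteq T^H$. These trees are countable and $\subseteq^*$ is $\sigma$-closed. So below any infinite set there is $H$ such that $T^{H'}$ is the same tree $T$ for all infinite $H'\subseteq H$. It suffices to show that $T$ is empty.

Suppose not, and for $t\in T$ let $U_t=\bigcup\{f(x)\mid t\subseteq x\in[T]\}$. By Ramsey's theorem and diagonalization, shrink $H$ so that for each $t\in T$ there is $k$ with $\widehat{H\setminus k}$ contained in $U_t$ or disjoint from it. The second alternative is impossible, because $t\in T^{H\setminus k}$. Consequently any two of the sets $U_t$ have infinite intersection. Also $U_\emptyset$ has infinite intersection with some $A_n$, so $U_\emptyset\notin\calF$ and $f$ is not constant on $[T]$.

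Choose $t_0,t_0'\in T$ whose basic open sets have disjoint images under $f$. Given $t_k,t_k'\in T$, pick $i>k$ in $U_{t_k}\cap U_{t_k'}$. By continuity there are proper extensions $t_{k+1},t'_{k+1}\in T$ such that $i\in f(x)$ for every $x$ extending either of them. In the limit we obtain two distinct members of $\calF$ with infinite intersection. This contradiction proves the claim.

If $\calA$ is a union of fewer than $\mathfrak h$ analytic sets, it follows that some $\widehat H$ is almost disjoint from every member of $\calA$ other than the $A_n$. The set of all $a(n,m)$ with $n<m$ consecutive in $H$ is then infinite and almost disjoint from every member of $\calA$.
\end{proof}

\begin{corollary}
If $\mathfrak h=\mfs$, then $\ac=\aleph_1$ if and only if $\mfs=\aleph_1$.
\end{corollary}

\section{Definability}

Suppose that $L[a]\cap\cube$ is a splitting family. Since no countable family is splitting, $\omega_1^{L[a]}=\omega_1$. Let $\vec S$ enumerate $L[a]\cap\cube$ in the canonical wellorder of $L[a]$. Choose each surjection $e_\gamma$, each bijection $b_\delta$, and each member of the $C$-sequence behind $\osc$ to be least in that wellorder. All the preceding arguments are now carried out in $V$ with these parameters.

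\begin{lemma}\label{Lthick}
If no model $L[a,y]$ with $y\subseteq\omega$ contains all the reals, then $\vec S$ is thick.
\end{lemma}

\begin{proof}
Suppose $K_\alpha(y)$ is uncountable. This closed set is coded in $L[a,y]$, and hence so is its nonempty perfect kernel. Therefore it has a point $u\notin L[a,y]$. By Lemma \ref{cluster}(2), $u\in P_{\alpha\beta}(y)$ for all large $\beta$. The set $P_{\alpha\beta}(y)$ is $\Sigma^1_1$ in a real of $L[a,y]$. If it were countable, the effective perfect set theorem would place all its elements in $L[a,y]$. So it is uncountable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maindef}]
First assume one of the two additional hypotheses of the theorem. Then $\vec S$ is thick, by Lemma \ref{thick} or Lemma \ref{Lthick}. So the family $\calA=\bigcup_\delta[T_\delta]$ of Theorem \ref{construction} is MAD.

The sequences of parameters fixed above are $\Sigma_1$-definable from $a$ over the hereditarily countable sets. The function $c_\delta$ is computed from the $C$-sequence up to $\delta$ by an absolute recursion. The tree $T_\delta$ is defined explicitly, and absolutely, from $c_\delta$, the parameters with indices at most $\delta$, the earlier trees, and $n_0,n_1$. The numbers $n_0,n_1$ are chosen in $V$, but as integers they add no parameter. Hence $\delta\mapsto T_\delta$ is $\Sigma_1$-definable from $a$ over the hereditarily countable sets, and so is the statement $\exists\delta\,(B\in[T_\delta])$. This means that $\calA$ is $\Sigma^1_2(a)$. Fact \ref{tornquist} gives a $\Pi^1_1(a)$ MAD family.

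In the remaining case all reals belong to $L[b]$ for some real $b$. Then $L[b]\cap\cube$ is $\omega$-splitting, and the first case gives a $\Pi^1_1(b)$ MAD family.
\end{proof}

\begin{corollary}\label{unsplit}
If there is no co-analytic MAD family, then for every real $a$ there is an infinite subset of $\omega$ which no set in $L[a]$ splits.
\end{corollary}

\begin{corollary}
If the set of constructible reals is not null, or is not meager, then there is a $\Pi^1_1$ MAD family.
\end{corollary}

\begin{proof}
The sets which split countably many given infinite sets form a conull and comeager collection. So $L\cap\cube$ is $\omega$-splitting.
\end{proof}

For example, countable support iterations of Laver forcing preserve outer measure \cite{JS}. Thus there is a $\Pi^1_1$ MAD family in the Laver model over $L$, as well as in the extension by a single Laver real treated in \cite{ST2}.

\section{Concluding remarks}

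Theorem \ref{main} and Proposition \ref{lower} give the implications
\[
\mfs=\aleph_1\ \Longrightarrow\ \ac=\aleph_1\ \Longrightarrow\ \mathfrak h=\aleph_1.
\]
Neither can be reversed, by \cite{Sh} and \cite{BR} respectively. Both counterexamples satisfy $\mathfrak b=\aleph_1$, which suggests the following.

\begin{question}
Assume $\mathfrak b>\aleph_1$. Does $\ac=\aleph_1$ imply $\mfs=\aleph_1$?
\end{question}

By \cite{ST}, there is no co-analytic MAD family if all $\boldsymbol\Sigma^1_2$ sets have the Ramsey property. Corollary \ref{unsplit} is a step towards a converse.

\begin{question}
Suppose there is no co-analytic MAD family, and there is a dominating real over $L[a]$ for every real $a$. Must every $\boldsymbol\Sigma^1_2$ set have the Ramsey property?
\end{question}

\end{document}
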